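\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\mA}{{\mathbb A}}
\newcommand{\mC}{{\mathbb C}}
\newcommand{\mG}{{\mathbb G}}
\newcommand{\mQ}{{\mathbb Q}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\ul}{{\underline{\lambda}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\vol}{\operatorname{vol}}

\title{A saturation theorem for the symplectic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every tensor product of simple $Sp(2n)$--modules has a
smallest component, and that the Young diagram of this component is
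determined by the moment polytope, apart from its first column. In
particular, if the product acquires an invariant when the highest
weights are dilated, then it contains a trivial or fundamental module
before dilation. This is the form taken in type $C$ by the saturation
theorem of Knutson and Tao; no fundamental module can be omitted from
it. The proof combines a Frobenius splitting of the invariants of
several flags with the study of a family of skew forms.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a simply--connected semisimple complex group, and let
$V(\lambda)$ be its simple module of highest weight $\lambda$. Given a
sequence $\ul=(\lambda^1,\ldots,\lambda^s)$ of dominant weights, put
$$
V(\ul)=V(\lambda^1)\otimes\cdots\otimes V(\lambda^s).
$$
A dominant weight $\nu$ is called a {\it component} of $V(\ul)$ if
$V(\nu)$ occurs in it. The first of the following two theorems is due
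to Parthasarathy, Ranga Rao and Varadarajan \cite{PRV}, and the second
one to Knutson and Tao \cite{KT} (see also \cite{DW}).

\smallskip

\noindent
(i) {\it A product of two simple modules has a smallest component for
the dominance order.}

\smallskip

\noindent
(ii) {\it Let $G=SL(n)$, and let $\lambda^1+\cdots+\lambda^s$ lie in the
root lattice. If $V(N\ul)$ has a nonzero invariant for some $N\ge1$,
then so does $V(\ul)$.}

\smallskip

Kapovich and Millson \cite{KM} conjectured that the {\it saturation
property} (ii) holds for all simply--laced groups; for three factors in
type $D$, this was recently proved in \cite{OAI}. But (ii) is false for
$Sp(2n)$, $n\ge2$. For this group, Belkale and Kumar \cite{BK} showed
that $V(2\ul)$ has an invariant, and Sam \cite{S} gave another proof by
means of symmetric quivers. Min \cite{Min} established (ii) for three
factors when $n$ is large compared to the numbers of rows of the
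$\lambda^i$. Outside of that stable range, these results concern the
doubled weights, and they do not tell how far $V(\ul)$ itself is from
having an invariant.

\smallskip

Here we answer this question. Let $G=Sp(2n)$. Its dominant weights are
the partitions $\nu=(\nu_1\ge\cdots\ge\nu_n\ge0)$. The fundamental
weights are the columns $\varpi_r=(1^r)$, and we put $\varpi_0=0$. The
points $\nu/N$, where $\nu$ is a component of $V(N\ul)$, are the rational
points of the {\it moment polytope} $\Delta(\ul)$. For $\nu\in\mR^n$ and
an integer $t\ge0$, let
$$
|\nu|_t=\sum_{j=1}^n\max(|\nu_j|-t,0).
$$
For a partition, this counts the boxes that lie outside of the first
$t$ columns. We prove the following statements, for all $n$, $s$ and
$\ul$.

\smallskip

\noindent
(iii) {\it The module $V(\ul)$ has a smallest component $\kappa(\ul)$.}

\smallskip

\noindent
(iv) {\it For each integer $t\ge1$, the minimum of $|\nu|_t$ on
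$\Delta(\ul)$ equals $|\kappa(\ul)|_t$.}

\smallskip

\noindent
(v) {\it If $V(N\ul)$ has a nonzero invariant for some $N\ge1$, then
$\kappa(\ul)=\varpi_r$, where $0\le r\le n$ and $r$ is at most the total
number of odd parts of the $\lambda^i$.}

\smallskip

By (iv), the polytope determines every column of $\kappa(\ul)$ but the
first. That exception is necessary: each $r\le n$ occurs in (v), already
for three factors. When all parts are even, (v) is the theorem of
Belkale and Kumar.

\smallskip

To compare (v) with (ii), recall that the {\it level} of a dominant
weight of a simple group is its value on the coroot of the highest root.
For $Sp(2n)$, the weights of level at most one are
$\varpi_0,\ldots,\varpi_n$. For a simply--laced group, the only such
weight in the root lattice is $0$. So (ii), (v) and the conjecture of
Kapovich and Millson are instances of one assertion: an invariant after
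dilation forces a component of level at most one. We do not prove this
assertion for other groups than $Sp(2n)$; in particular, the conjecture
is not settled here for the groups of type $E$.

\smallskip

Our starting point is the Frobenius splitting of $G/B$ that is
compatible with Richardson varieties, on which Brion and Lakshmibai
\cite{BL} based their construction of standard monomial bases. It
involves two fixed opposite flags and a variable one. We observe that
on invariants, it is unchanged by a cyclic permutation of the three
flags; the same holds for any number of flags. This makes it possible
to extract a $p$--th root from the leading term of an invariant. The
splitting goes back to Mehta and Ramanathan \cite{MR}, and its effect on
leading terms was exploited by Knutson \cite{Kn}; the idea of proving
that an extremal rational solution is integral is that of \cite{KT}.
Root extraction can only fail when the flags decompose along an
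orthogonal direct sum. We handle such sums by means of Pfaffians, which
are familiar from skew Howe duality \cite{H} and from the
semi--invariants of symmetric quivers \cite{S}.

\medskip

The plan of the paper is the following. Section 1, which is valid for
any $G$, contains the splitting and the resulting criterion for the
existence of an invariant. In Section 2, we attach skew forms to a
configuration of isotropic flags. Their radicals describe the smallest
component, as shown in Section 3. Statements (iv) and (v) are proved in
Section 4.

\section{Invariants and Frobenius splitting}

In this section, $G$ is any simply--connected semisimple group, at first
over an algebraically closed field $k$ of arbitrary characteristic. Let
$B$, $B^-$ be opposite Borel subgroups, $T=B\cap B^-$, and $w_o$ the
longest element of the Weyl group. Let $\bar G$ be the adjoint group,
with maximal torus $\bar T$. Adding zero weights to $\ul$, we may assume
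that $s\ge3$. Put $X=(G/B)^s$, and let $L$ be the $G$--linearized,
globally generated line bundle on $X$ associated with $\ul$.

For $i$ modulo $s$, let $D_i$ be the reduced divisor of those
$(F_1,\ldots,F_s)\in X$ such that $F_i$ and $F_{i+1}$ are not opposite.
No two of these divisors have a common component. Each $D_i$ is the
divisor of a $G$--invariant section of the line bundle of weight $\rho$
on the factors $i$ and $i+1$, where $\rho$ is the half sum of the
positive roots. Hence $X$ carries a $G$--invariant rational top form
$\Omega_X$ with divisor $-(D_1+\cdots+D_s)$. Fixing $F_1=B/B$ and
$F_s=w_oB/B$, we obtain
$$
X-D_s=\bar G\times^{\bar T}Y,\qquad Y=(G/B)^{s-2}.
$$

Let $(\alpha_1,\ldots,\alpha_l)$ be the sequence of simple roots given
by $s-2$ consecutive copies of a reduced word for $w_o$. Let $Z$ be the
corresponding Bott--Samelson variety, with boundary divisors
$Z_1,\ldots,Z_l$. The flags at the ends of the $s-2$ copies define a
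morphism $Z\to Y$. It restricts to an isomorphism from $Z-\bigcup Z_j$ to
$Y-(D_1\cup\cdots\cup D_{s-2})$, and it maps the $Z_j$ to the complement.
The root subgroups $u_{-\alpha_j}$ yield an open chart
$$
\mA^l\longrightarrow Z,\quad
(y_1,\ldots,y_l)\longmapsto
[u_{-\alpha_1}(y_1),\ldots,u_{-\alpha_l}(y_l)],
$$
in which $Z_j$ has equation $y_j=0$. Thus $k(Y)=k(y_1,\ldots,y_l)$. Put
$$
\Omega_Y=\frac{dy_1}{y_1}\wedge\cdots\wedge\frac{dy_l}{y_l}.
$$

\begin{lemma}\label{divisor}
The divisor of $\Omega_Y$ on $Y$ is $-(D_1+\cdots+D_{s-1})\vert_Y$.
\end{lemma}

\begin{proof}
Let $E$ be the pull--back to $Z$ of $D_{s-1}\vert_Y$, that is, of the
divisor of class $\rho$ where $F_{s-1}\notin B^-B/B$. By \cite{BrK}
Proposition 2.2.2, the divisor $E+\sum Z_j$ is anticanonical. Since $E$
does not meet the chart $\mA^l$, a top form with divisor $-E-\sum Z_j$
differs from $\Omega_Y$ by a unit on $\mA^l$, hence by a constant. Now
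push this divisor forward to $Y$.
\end{proof}

The torus $\bar T$ scales the coordinate $y_j$ by $\alpha_j^{-1}$. Choose
one index $j$ for each simple root, and let $S\subseteq\mG_m^l$ be the
subtorus where the chosen coordinates equal $1$. Then
$\mG_m^l\simeq\bar T\times S$, so that $X$ is equivariantly birational
to $\bar G\times S$. The field
$$
K=k(X)^G=k(Y)^T=k(S)
$$
is generated by the Laurent monomials in $y$ of weight zero. Let
$\Omega_K$ be a translation invariant volume form on $S$, regarded as a
top form of $K$.

All these constructions may be repeated after a cyclic permutation of
the factors, starting from $X-D_1$. We denote the resulting objects by
$Y'$, $S'$, $\Omega'_K$; the field $K$ is the same.

\begin{lemma}\label{cyclic}
The form $\Omega'_K$ is a constant multiple of $\Omega_K$.
\end{lemma}

\begin{proof}
Let $\vol$ be a bi--invariant volume form on $\bar G$. Then
$\vol\wedge\Omega_K$ is a $G$--invariant rational top form on $X$. On
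$\bar G\times^{\bar T}Y$, it is, up to a constant, the product of an
invariant volume form of $\bar G/\bar T$ with the relative form defined
by the $\bar T$--invariant form $\Omega_Y$. By Lemma \ref{divisor}, its
quotient by $\Omega_X$ is a $G$--invariant unit on $X-D_s$. As $Y$ is
complete, this unit is constant.

Likewise, $\vol\wedge\Omega'_K$, computed on $\bar G\times S'$, is a
constant multiple of $\Omega_X$. The two trivializations of $X$ over $K$
differ by right multiplication by a point of $\bar G(K)$, and this
preserves $\vol$. The assertion follows.
\end{proof}

The chart $\mA^l$ is mapped into $(B^-B/B)^{s-2}\subset Y$, where $L$ is
trivialized by a product of extremal weight vectors. Thus, every section
$f$ of a power of $L$ gives a polynomial $f(y)$. This is compatible with
products, and a $G$--invariant section is determined by its polynomial.

Assume now that $k$ has characteristic $p>0$. Let $C$ be the Cartier
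operator on top forms (see \cite{BrK} Section 1.3), and define
$$
\varphi:k(Y)\longrightarrow k(Y),\qquad
\varphi(h)=C(h\,\Omega_Y)/\Omega_Y.
$$
Then $\varphi(h_1h_2^p)=\varphi(h_1)h_2$, and
\begin{equation}\label{root}
\varphi\Big(\sum_{b}c_b\,y^b\Big)=\sum_b c_{pb}^{1/p}\,y^b .
\end{equation}
Further, $\varphi(\cO_Y)\subseteq\cO_Y$. Indeed, by Lemma \ref{divisor} we
may write locally $\Omega_Y=\eta/\sigma$, where $\eta$ generates the
canonical sheaf and $\sigma$ is regular; and then
$\varphi(h)=C(h\sigma^{p-1}\eta)/\eta$.

\begin{lemma}\label{extract}
Assume that $L$ has a nonzero $G$--invariant rational section. Then for
any $f\in H^0(X,L^{\otimes p})^G$, there exists $g\in H^0(X,L)^G$ such
that $g(y)=\varphi(f(y))$.
\end{lemma}

\begin{proof}
By (\ref{root}), the map $\varphi$ preserves $K$, and it acts there by
$h\mapsto C(h\,\Omega_K)/\Omega_K$. By Lemma \ref{cyclic}, the analogous
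map $\varphi'$ is proportional to $\varphi$ on $K$. Both fix $1$, so they
coincide on $K$.

Let $e$ be a nonzero invariant rational section of $L$, and put
$$
g=\varphi(f/e^p)\,e=\varphi'(f/e^p)\,e.
$$
This is an invariant rational section. If $e_0$ is a local generator of
$L\vert_Y$, then $g\vert_Y=\varphi(f/e_0^p)\,e_0$. Hence
$g(y)=\varphi(f(y))$, and $g$ is regular on $Y$; by invariance, it is
regular on $X-D_s$. Using $\varphi'$, we see that $g$ is regular on
$X-D_1$ too. Since $D_1\cap D_s$ has codimension $2$, it is regular on
$X$.
\end{proof}

From now on, the ground field is $\mC$. For $x\in X$, let $a_x\in V(\ul)$
be the tensor product of highest weight vectors for the $s$ flags of
$x$; it is defined up to a scalar. The multiples of the $a_x$ form a
closed cone that spans $V(\ul)$, with coordinate ring
$\bigoplus_N H^0(X,L^{\otimes N})=\bigoplus_N V(N\ul)^*$. Let
$R=\bigoplus_N R_N$ be the subring of $G$--invariants. The point $x$ is
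{\it semistable} if some homogeneous invariant of positive degree is
nonzero at $a_x$.

\begin{proposition}\label{criterion}
Assume that semistable points exist and that, for each of them, the
degrees of the homogeneous invariants that do not vanish at this point
have greatest common divisor $1$. Then $R_1\ne0$.
\end{proposition}

\begin{proof}
Order $\mQ^l$ lexicographically. For a nonzero $f\in R_N$, let
$v(f)\in\mZ^l$ be the smallest exponent in $f(y)$. The algebra $R$ has
finitely many homogeneous generators of positive degree; let $b$ be the
minimum of $v(f)/\deg f$ over them. Then $v(f)\ge Nb$ for all nonzero
$f\in R_N$. The homogeneous elements for which this inequality is strict
span a prime ideal $I$ of $R$, which does not contain all the
generators. The cone maps onto $\Spec R$, since $G$ is reductive. So $I$
vanishes at $a_x$ for some semistable $x$.

The degrees of the invariants that do not vanish at $a_x$ form a
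semigroup, which contains all large integers by assumption. Thus, we
find invariants $f_1,f_2$ of coprime positive degrees $N_1,N_2$ such
that $v(f_i)=N_ib$. It follows that $b\in\mZ^l$. The condition
$v(f_i)=N_ib$ just says that the coefficient of $y^{N_ib}$ is nonzero, so
we may choose $f_1$, $f_2$ defined over $\mQ$.

Let $p$ be a large prime, and reduce $f_1$, $f_2$ modulo $p$; this does
not change their smallest exponents. A Laurent monomial in $f_1$, $f_2$
is an invariant rational section of $L$. Write $p=c_1N_1+c_2N_2$ with
integers $c_1,c_2\ge0$. Then $f=f_1^{c_1}f_2^{c_2}$ is an invariant
section of $L^{\otimes p}$, and $y^{pb}$ occurs in $f(y)$. By Lemma
\ref{extract} and (\ref{root}), the bundle $L$ has a nonzero invariant
section in characteristic $p$. Finally, for large $p$, the space of
sections of $L$ killed by the Lie algebra of $G$ has the same dimension
in characteristics $p$ and $0$.
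\end{proof}

\section{Configurations and skew forms}

For the rest of the paper, $G=Sp(V)$, where $V$ is a complex vector
space of dimension $2n$ with symplectic form $\langle\,,\rangle$. Let
$|\ul|$ be the total number of boxes of $\lambda^1,\ldots,\lambda^s$.
Number the columns of all these diagrams by $c=1,\ldots,m$, and let
$h_c$ be their heights. It is harmless to allow columns of height zero.

\begin{defn}
A configuration of type $\ul$ is a family $x=(A_1,\ldots,A_m)$ of
isotropic subspaces of $V$, with $\dim A_c=h_c$, such that the subspaces
attached to the columns of any one diagram are totally ordered by
inclusion.
\end{defn}

These configurations form a product of partial flag varieties, which is
the image of $X$ in the projective space of $V(\ul)$. Put
$$
A=A_1\oplus\cdots\oplus A_m\subseteq V^m .
$$
We realize each $V(\lambda^i)$ as the Cartan component of the product of
the $\wedge^{h_c}V$ over its columns. Then
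$$
V(\ul)\subseteq\bigotimes_{c=1}^m\wedge^{h_c}V\subseteq\wedge(V^m),
$$
and $a_x$ is a generator of the top exterior power of $A$.

The {\it degree} of an isotropic subspace $U\subset V$ is the integer
$$
\deg_x U=\sum_{c=1}^m
\big(\dim(A_c\cap U)+\dim(A_c\cap U^\perp)-h_c\big).
$$
Consider a one--parameter subgroup of $G$ with weights $\pm\xi_j$, where
$\xi_1\ge\cdots\ge\xi_n\ge\xi_{n+1}=0$, and let $U_j$ be spanned by the
first $j$ vectors of a corresponding symplectic basis. The smallest
weight that occurs in $a_x$ is $\sum_j(\xi_j-\xi_{j+1})\deg_xU_j$. So the
Hilbert--Mumford criterion \cite{MFK} reads as follows.

\begin{lemma}\label{HM}
The configuration $x$ is semistable if and only if $\deg_xU\le0$ for all
isotropic $U$. If the orbit of $a_x$ is closed with finite isotropy
group, then $\deg_xU\le-1$ for all isotropic $U\ne0$.
\end{lemma}

Every symmetric $m\times m$ matrix $q$ defines a $G$--invariant skew form
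on $V^m$, namely
$$
\langle a,a'\rangle_q=\sum_{c,c'}q_{cc'}\langle a_c,a'_{c'}\rangle .
$$

\begin{lemma}\label{pfaffian}
If $V(\ul)$ has a nonzero invariant, then there exist $x$ and $q$ such
that $\langle\,,\rangle_q$ is non--degenerate on $A$.
\end{lemma}

\begin{proof}
Embed $\bigotimes_c\wedge^{h_c}V$ in $V^{\otimes|\ul|}$ by
antisymmetrization. By complete reducibility, some invariant linear form
on $V^{\otimes|\ul|}$ is nonzero at some $a_x$. By the first fundamental
theorem \cite{W}, we may take this form to be the contraction along a
perfect matching $M$ of the boxes.

Choose a basis of each $A_c$, indexed by the boxes of the column $c$. The
Pfaffian of $\langle\,,\rangle_q$ on $A$ is a polynomial in $q$, given by
a signed sum over all perfect matchings of the boxes. Let $n_{cc'}$ be
the number of pairs of $M$ that join the columns $c$ and $c'$. The
matchings that contribute to the monomial
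$\prod_{c\le c'}q_{cc'}^{n_{cc'}}$ form the orbit of $M$ under the
permutations within the columns. Therefore, the coefficient of this
monomial is a nonzero rational multiple of the contraction of $a_x$
along $M$. Thus, the Pfaffian is not identically zero.
\end{proof}

We regard any $w\in\mC^m$ as the equivariant map $V^m\to V$,
$a\mapsto\sum_c w_ca_c$.

\begin{defn}
Given $x$, $q$ and vectors $w^1,\ldots,w^t\in\mC^m$, let
$$
K_t=\{a\in A~\vert~\langle a,A\rangle_q=0,~w^1(a)=\cdots=w^t(a)=0\}.
$$
The minimum of $\dim K_t$ over all these data is denoted by $d_t(\ul)$.
\end{defn}

The data range over an irreducible variety, and the minimum is attained
on a dense open subset. We have $d_t(\ul)=0$ for $t\ge m$. Since $K_0$
is the radical of a skew form on $A$, we also have
\begin{equation}\label{parity}
d_0(\ul)\equiv|\ul|\pmod 2 .
\end{equation}

Let $n=n'+n''$. We write $\nu=\nu'\cup\nu''$ if the $n$ entries of $\nu$,
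zeros included, are the $n'$ entries of $\nu'$ together with the $n''$
entries of $\nu''$. We write $\ul=\ul'\cup\ul''$ if this holds for each
of the $s$ partitions.

\begin{lemma}\label{sum}
If $\ul=\ul'\cup\ul''$, then $d_t(\ul)\le d_t(\ul')+d_t(\ul'')$ for all
$t\ge0$.
\end{lemma}

\begin{proof}
We may index the columns of $\ul$, $\ul'$, $\ul''$ by the same set, in
such a way that $h_c=h'_c+h''_c$. Write $V$ as an orthogonal sum
$V'\oplus V''$, of dimensions $2n'$ and $2n''$. Choose general
configurations of types $\ul'$, $\ul''$ in $V'$, $V''$, and choose
$q,w^1,\ldots,w^t$ general for both. The direct sum of the two
configurations has type $\ul$, and its space $K_t$ is the direct sum of
theirs.
\end{proof}

\section{The smallest component}

We now show that the numbers $d_t(\ul)$ count the boxes of a component of
$V(\ul)$, and that they bound all the others from below.

\begin{lemma}\label{lower}
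If $\nu$ is a component of $V(\ul)$, then $d_t(\ul)\le|\nu|_t$ for all
$t\ge0$.
\end{lemma}

\begin{proof}
Since $V(\nu)$ is self--dual, Lemma \ref{pfaffian} applies to the
sequence $(\ul,\nu)$. It yields a form $\langle\,,\rangle_q$ that is
non--degenerate on $A\oplus B_1\oplus B_2\oplus\cdots$, where $B_j$ is the
subspace attached to the $j$--th column of $\nu$. We give that column the
index $m+j$, adding empty columns if needed. Put
$w^j=(q_{c,m+j})_{1\le c\le m}$. Then
$\langle a,b\rangle_q=\langle w^j(a),b\rangle$ for $a\in A$ and
$b\in B_j$. Hence $K_t$ is orthogonal to
$A\oplus B_1\oplus\cdots\oplus B_t$. By non--degeneracy, it embeds into
the dual of $\bigoplus_{j>t}B_j$, a space of dimension $|\nu|_t$.
\end{proof}

\begin{theorem}\label{smallest}
The module $V(\ul)$ has a smallest component $\kappa(\ul)$ for the
dominance order. It satisfies $|\kappa(\ul)|_t=d_t(\ul)$ for all $t\ge0$.
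\end{theorem}

\begin{proof}
Choose general $x$, $q$ and $w^1,\ldots,w^m$. This gives a filtration
$$
K_0\supseteq K_1\supseteq\cdots\supseteq K_m=0,
$$
with quotients of dimensions $k_j=d_{j-1}(\ul)-d_j(\ul)$. Let $\iota$ be
the contraction with $\langle\,,\rangle_q$, acting on $\wedge(V^m)$. Let
$u_j,u'_j$ be a symplectic basis of a complement of $K_0$ in $A$. Then
$a_x=a_0\wedge\prod_j(u_j\wedge u'_j)$, where $a_0$ generates the top
exterior power of $K_0$, and
$$
\exp(\iota)\,a_x=a_0\wedge\prod_j(1+u_j\wedge u'_j).
$$
The term of degree $d_0(\ul)$ in this expression is $a_0$.

Consider the equivariant map
$$
\Phi:V(\ul)\longrightarrow\wedge^{k_1}V\otimes\cdots\otimes\wedge^{k_m}V
$$
that applies first $\exp(\iota)$, then the endomorphism of $\wedge(V^m)$
induced by $(w^1,\ldots,w^m):V^m\to V^m$, and then the projection to
multidegree $(k_1,\ldots,k_m)$. Write $a_0$ as a product of basis vectors
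adapted to the filtration. As $w^j$ kills $K_j$, we see that $\Phi(a_x)$
is the tensor product of generators of the top exterior powers of the
spaces $w^j(K_{j-1})\simeq K_{j-1}/K_j$. In particular, $\Phi\ne0$.

Thus, $V(\ul)$ and the target of $\Phi$ have a common component
$\kappa$. We may write $\kappa=\eta^1+\cdots+\eta^m$, where $\eta^j$ is a
weight of $\wedge^{k_j}V$. The coordinates of $\eta^j$ lie in
$\{0,1,-1\}$, and at most $k_j$ of them are nonzero. It follows that
$$
|\kappa|_t\le\sum_{j>t}k_j=d_t(\ul),
$$
and Lemma \ref{lower} gives equality.

Let $\nu$ be any component. Then $|\nu|_t\ge|\kappa|_t$ for all $t$, by
Lemma \ref{lower} again. Every partition satisfies
$$
\nu_1+\cdots+\nu_j=\min_{t\ge0}\,(jt+|\nu|_t),
$$
so that all partial sums of $\nu-\kappa$ are non--negative. Further,
$\nu-\kappa$ lies in the root lattice. Hence it is a sum of positive
roots.
\end{proof}

\section{Saturation}

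Let $\fk$ be the Lie algebra of a maximal compact subgroup of $G$, and
identify a Cartan subalgebra $\ft$ of $\fk$ with the space $\mR^n$ of
real weights. We shall use the following description of the moment
polytope (see \cite{N}, with its appendix by Mumford). The set
$\Delta(\ul)$ of those dominant $\nu\in\ft$ that can be written as
$H_1+\cdots+H_s$, with $H_i\in\fk$ conjugate to $\lambda^i$, is a
rational convex polytope. A rational point $\nu$ lies in it if and only
if $N\nu$ is a component of $V(N\ul)$ for some $N\ge1$. For integral
$\nu$, this means that some configuration of type $(\ul,\nu)$ is
semistable.

\begin{defn}
Let $\nu$ be a rational point of $\Delta(\ul)$. The pair $(\ul,\nu)$ is
decomposable if $\ul=\ul'\cup\ul''$ and $\nu=\nu'\cup\nu''$, where
$n',n''\ge1$, $\nu'\in\Delta(\ul')$ and $\nu''\in\Delta(\ul'')$.
\end{defn}

Decomposable pairs will be dealt with by induction on $n$. The next two
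lemmas take care of the other ones.

\begin{lemma}\label{indecomposable}
Let $\nu\in\Delta(\ul)$ be integral, with $(\ul,\nu)$ indecomposable.
\begin{enumerate}
\item If $|\ul|+|\nu|_0$ is even, then $\nu$ is a component of $V(\ul)$.
\item If $|\ul|+|\nu|_0$ is odd, then $\Delta(\ul)$ contains the partition
$\tilde\nu$, obtained from $\nu$ by removing a box from the last column
if $\nu\ne0$, and equal to $\varpi_1$ if $\nu=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x=(A_c)$ be a semistable configuration of type $(\ul,\nu)$, and let
$g\in G$ be a semisimple element that fixes $x$. Each $A_c$ is the sum of
its intersections with the eigenspaces of $g$. If $g$ had eigenvalues
from two different sets $\{z,z^{-1}\}$, then $x$ would be the direct sum
of configurations in two nonzero orthogonal symplectic subspaces. Both
would be semistable by Lemma \ref{HM}, and $(\ul,\nu)$ would be
decomposable.

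So either $g=\pm1$, or $V=E^+\oplus E^-$, where the $E^\pm$ are
Lagrangian and $g$ acts on them by $z^{\pm1}$. In the latter case, put
$e^\pm=\sum_c\dim(A_c\cap E^\pm)$. Then $\deg_xE^\pm=\pm(e^+-e^-)$, and
semistability forces $e^+=e^-$. We conclude:

\smallskip

\noindent
$(*)$ {\it If a semisimple element $g\ne\pm1$ fixes $x$, then
$|\ul|+|\nu|_0$ is even and $g$ fixes $a_x$.}

\smallskip

(1) Here $-1$ fixes $a_x$ as well. By $(*)$ and the Jordan decomposition,
the isotropy group of any semistable $x$ acts trivially on the line
$\mC a_x$. Let us check the assumption of Proposition \ref{criterion} at
$x$. Invariants are constant on orbit closures, so we may assume that
$G\,a_x$ is closed. The vectors $\zeta a_x$, $\zeta\in\mC^*$, then lie in
pairwise distinct closed orbits, and hence they are separated by
invariants. Taking for $\zeta$ a root of unity, we see that the degrees
of the invariants that do not vanish at $a_x$ have no common divisor
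other than $1$. Thus, $V(\ul)\otimes V(\nu)$ has a nonzero invariant.

(2) Choose a semistable $x$ such that $G\,a_x$ is closed. The isotropy
group of $a_x$ is reductive, and its semisimple elements are central by
$(*)$; so it is finite. By Lemma \ref{HM}, we have $\deg_xU\le-1$ for all
isotropic $U\ne0$. If $\nu\ne0$, replace the subspace attached to the last
column of $\nu$ with a hyperplane of it. If $\nu=0$, add an arbitrary
line to the configuration. This changes each degree by at most $1$, and
therefore gives a semistable configuration of type $(\ul,\tilde\nu)$.
\end{proof}

Fix an integer $t\ge0$. The function $|\cdot|_t$ is convex and piecewise
linear, so that its minimizers on $\Delta(\ul)$ form a rational polytope.
We say that $\nu$ is $t$--{\it extremal} if it is a point of that polytope
with the largest Euclidean norm. Such a point is a vertex, and hence is
rational.

\begin{lemma}\label{integral}
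If $\nu$ is $t$--extremal and $(\ul,\nu)$ is indecomposable, then $\nu$ is
integral.
\end{lemma}

\begin{proof}
Write $\nu=H_1+\cdots+H_s$ as above. Let $\fh\subseteq\fk$ be the common
centralizer of the $H_i$, and let $\fa$ be a maximal abelian subalgebra
of $\fh$. It commutes with $\nu$; conjugating by the centralizer of
$\nu$, we may assume that $\fa\subseteq\ft$.

The coordinates of any element of $\fa$ have the same absolute value.
Indeed, its centralizer would otherwise lie in a subalgebra
$\mathfrak{sp}(2n')\oplus\mathfrak{sp}(2n'')$ with $n',n''\ge1$; the
latter would contain all the $H_i$, and $(\ul,\nu)$ would be
decomposable. It follows that $\fa$ is either zero, or spanned by a
vector $\epsilon\in\{1,-1\}^n$.

Let $\fk'$ be the centralizer of $\fa$ in $\fk$. It equals $\fk$ in the
first case and $\mathfrak u(n)$ in the second one, and it contains the
$H_i$. Their common centralizer in $\fk'$ is $\fh\cap\fk'=\fa$, the
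center of $\fk'$. Taking orthogonal complements yields
$$
[\fk',H_1]+\cdots+[\fk',H_s]=[\fk',\fk'].
$$
Thus, the sum map from the product of the adjoint orbits of the $H_i$ in
$\fk'$ to $\nu+[\fk',\fk']$ is a submersion at $(H_1,\ldots,H_s)$. In
particular, for any small $\eta\in\ft$ orthogonal to $\fa$, the dominant
conjugate of $\nu+\eta$ lies in $\Delta(\ul)$.

Let $J$ be the set of those $j$ such that $\nu_j\notin\mZ$, and assume
that $J$ is not empty. If $\fa=\mR\epsilon$, then taking traces in
$\mathfrak u(n)$ shows that $\sum_j\epsilon_j\nu_j$ is a signed sum of
parts of the $\lambda^i$. Hence it is an integer, and $J$ has at least two
elements. In both cases, there is a nonzero $\eta$ that is supported on
$J$ and orthogonal to $\fa$. The function $z\mapsto|\nu+z\eta|_t$ is
affine near $0$, because the moving coordinates are not integers. It has
a minimum at $0$, so it is constant near $0$. But for $z\ne0$, one of the
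points $\nu\pm z\eta$ has larger norm than $\nu$. This contradicts
extremality.
\end{proof}

Let $o(\ul)$ be the total number of odd parts of
$\lambda^1,\ldots,\lambda^s$; it has the parity of $|\ul|$.

\begin{theorem}\label{saturation}
For every integer $t\ge1$, we have
$$
|\kappa(\ul)|_t=\min_{\nu\in\Delta(\ul)}|\nu|_t .
$$
Further,
$|\kappa(\ul)|_0\le o(\ul)+\min_{\nu\in\Delta(\ul)}|\nu|_0$.
\end{theorem}

\begin{proof}
Put $o_0(\ul)=o(\ul)$, and $o_t(\ul)=0$ for $t\ge1$. Since $\kappa(\ul)$
lies in $\Delta(\ul)$, it is enough by Theorem \ref{smallest} to show that
\begin{equation}\label{main}
d_t(\ul)\le|\nu|_t+o_t(\ul)
\end{equation}
for all $t\ge0$ and all rational $\nu\in\Delta(\ul)$. We fix $t$ and use
induction on $n$.

The right--hand side of (\ref{main}) is additive under decomposition. So
(\ref{main}) holds for all decomposable pairs, by Lemma \ref{sum} and the
induction hypothesis (for $n=1$ there are no such pairs). We treat the
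indecomposable pairs in three steps.

\medskip

\noindent
{\bf Case 1:} $\nu$ is integral and $|\ul|+|\nu|_0$ is even. Then $\nu$ is
a component by Lemma \ref{indecomposable} (1), and Lemma \ref{lower}
applies. Thus, (\ref{main}) holds for all integral points of this
parity, decomposable or not.

\medskip

\noindent
{\bf Case 2:} $\nu$ is integral and $|\ul|+|\nu|_0$ is odd. By Lemma
\ref{indecomposable} (2) and Case 1, the inequality holds for
$\tilde\nu$. We have $|\tilde\nu|_t\le|\nu|_t$, unless $\nu=0$ and $t=0$.
In that case we obtain $d_0(\ul)\le1+o(\ul)$, and then
$d_0(\ul)\le o(\ul)$ by (\ref{parity}). Thus, (\ref{main}) holds for all
integral points.

\medskip

\noindent
{\bf Case 3:} $\nu$ is arbitrary. We may replace it with a $t$--extremal
point. Then the pair is decomposable, or else $\nu$ is integral by Lemma
\ref{integral}. Both cases have been settled.
\end{proof}

Since $\Delta(N\ul)=N\Delta(\ul)$, this implies

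\begin{corollary}\label{dilation}
We have $|\kappa(N\ul)|_{Nt}=N\,|\kappa(\ul)|_t$ for all integers
$N,t\ge1$.
\end{corollary}

\begin{corollary}\label{fundamental}
If $V(N\ul)$ has a nonzero invariant for some $N\ge1$, then the smallest
component of $V(\ul)$ is $\varpi_r$, for some $r\le\min(n,o(\ul))$.
\end{corollary}

\begin{proof}
Here $0\in\Delta(\ul)$, so that $|\kappa(\ul)|_1=0$ and
$|\kappa(\ul)|_0\le o(\ul)$.
\end{proof}

\begin{corollary}\label{near}
For every integral point $\nu$ of $\Delta(\ul)$, the module $V(\ul)$ has a
component $\nu'$ such that $|\nu'_j-\nu_j|\le1$ for $1\le j\le n$.
\end{corollary}

\begin{proof}
By Corollary \ref{fundamental}, some $\varpi_r$ is a component of
$V(\ul)\otimes V(\nu)$. By self--duality, $V(\ul)$ and
$V(\nu)\otimes V(\varpi_r)$ have a common component $\nu'$. Then
$\nu'-\nu$ is a weight of $V(\varpi_r)\subseteq\wedge^rV$.
\end{proof}

\noindent
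{\bf Remarks.}
\begin{enumerate}

\item
Every $r\le n$ occurs in Corollary \ref{fundamental}. Let
$\ul=(\varpi_n,\varpi_n,\varpi_r)$. It is a union of $n$ sequences of
rank one, equal to $(1,1,1)$ or to $(1,1,0)$. Since two or three vectors
of the same length in $\mathfrak{su}(2)$ can have sum zero, we have
$0\in\Delta(\ul)$. For general data, $V=A_1\oplus A_2$, and
$\langle\,,\rangle_q$ is non--degenerate on the first two summands of
$A$; hence $\dim K_0\le r$. On the other hand, write any $a\in A_3$ as
$a'+a''$ with $a'\in A_1$, $a''\in A_2$. Then
$$
(-q_{23}\,a',\,-q_{13}\,a'',\,q_{12}\,a)\in K_0 .
$$
Thus $d_0(\ul)=r$, and $\kappa(\ul)=\varpi_r$.

\item
In this example $\kappa(2\ul)=0$, so that Corollary \ref{dilation} fails
for $t=0$ as soon as $r\ge1$. The height of the first column of
$\kappa(\ul)$ is given by Theorem \ref{smallest} in terms of generic
ranks; we have no closed formula for it.

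\end{enumerate}

\end{document}
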